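\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[UKenglish]{babel}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\title{A short proof of the finite-time identity for TASEP with a general initial condition and a moving wall}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the totally asymmetric simple exclusion process (TASEP) started from an arbitrary configuration behind a moving wall. Gernholt showed that the law of a particle position in this model can be read off from a TASEP with step initial condition and no wall.

We give a short proof of this identity from the definition of the process. If the two TASEPs use the same Poisson clocks, with time and labels reversed, then a relation for a single jump attempt shows that the identity holds almost surely. The argument also covers joint distributions at a fixed time and particle-dependent jump rates.
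\end{abstract}

\section{Introduction}

In the totally asymmetric simple exclusion process (TASEP), which goes back to Spitzer \cite{Spi70}, particles occupy distinct sites of $\mathbb{Z}$ and carry independent Poisson clocks of rate one. When its clock rings, a particle advances by one site, unless that site is taken. We study the case where there is a rightmost particle, which in addition may not pass a wall with a prescribed non-decreasing trajectory $f$.

Borodin-Bufetov-Ferrari \cite{BBF21} introduced this model for the step initial condition. They wrote the distribution function of a particle position as the probability that a particle of a TASEP without wall stays ahead of a barrier. Gernholt extended the formula to arbitrary initial data in Theorem~2.1 of \cite{Ger24}. The limit theorems of \cite{BBF21,FG24,Ger24} for particle positions behind a wall start from these finite-time identities.

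\paragraph{A new proof for TASEP with a wall.}
We reprove Gernholt's identity, for all walls and all deterministic or random initial conditions admitted in \cite{Ger24}, and we obtain it in an almost sure form. Let $x^f$ be the TASEP with wall, started from $x_1^f>x_2^f>\cdots$. Given a label $n$ and a time $T$, we construct a TASEP $x$ with step initial condition and no wall such that $x_n^f(T)$ is the smallest of the numbers
\begin{equation*}
x_n(t)+\lfloor f(T-t)\rfloor,\quad 0\leq t\leq T,
\qquad\text{and}\qquad
x_{n-j}(T)+x^f_{1+j},\quad 0\leq j\leq n-1.
\end{equation*}
This is Theorem~\ref{th:identity}. The same proof yields a version for several particles and unequal jump rates, Corollary~\ref{cor:joint}. We do not revisit the large-time analysis that \cite{Ger24} builds on the identity.

\paragraph{Key techniques and related work.}
The proofs in \cite{BBF21,Ger24} lift the process to a multi-species TASEP and invoke the colour-position symmetry \cite{AHR09,BB21}. In \cite{Ger24}, the initial condition is encoded by a product of transpositions. The symmetry moves this product to the end of the evolution, where a nested induction with several case distinctions determines its effect on the holes. A further coupling then removes the wall. We know of no other written proof for a wall together with general initial data.

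Our proof uses only the first $n$ particles of the two single-species processes, and it relies on no result about TASEP. We match particle $k$ of $x^f$ with particle $n+1-k$ of $x$, add the positions within each pair, and take the smallest of the $n$ sums. Jump attempts of the two members of a pair have the same effect on this quantity, apart from one explicit term due to the wall (Lemma~\ref{lem:one_jump}). We can therefore hand the jump attempts over from $x^f$ to $x$ one at a time, beginning with the last.

Reversing a graphical construction and checking a duality map by map is a classical method. Clifford-Sudbury \cite{CS85} used it for Siegmund's duality \cite{Sie76}, and Sturm-Swart \cite{SS18} developed it for partially ordered state spaces. Our argument is an instance of this method, with a duality function of Siegmund type and a correction for the wall. Attaching the clocks to labels rather than to sites is also standard, and is the basis of the clock coupling in \cite{FG24}. Our contribution is the one-jump relation with a wall, and the observation that it gives the whole identity.

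\paragraph{Related results without a wall.}
For $f\equiv+\infty$, the identity is a form of the known skew-time reversibility of TASEP, see \cite{MQR21}. A separate short proof of this case, from Sepp\"al\"ainen's variational formula \cite{Sep98} and colour-position symmetry, is given in \cite{Ger24}. In last passage percolation, it corresponds to rotating the environment by half a turn, compare \cite{CLW16}. A wall can be represented there by a deterministic boundary, as Rahman \cite{Rah24} does to obtain determinantal formulas for the step initial condition. Theorem~\ref{th:identity} reflects the same reversal symmetry, but our proof needs no representation by optimal paths and no translation between models.

\paragraph{Outline.}
Section~\ref{sect:results} states the identity and its extension. Both are proved in Section~\ref{sect:proof}.

\section{Main results}\label{sect:results}

\subsection{Finite-time identity for TASEP with general initial condition and wall}

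Let $f:\mathbb{R}_{\geq0}\to\mathbb{R}\cup\{+\infty\}$ be non-decreasing, and let $x_1^f>x_2^f>\cdots$ be deterministic or random integers with $x_1^f\leq f(0)$. We write $(x^f(t),t\geq0)$ for the TASEP with $x_k^f(0)=x_k^f$ in which every jump that would violate
\begin{equation}\label{eq:wall}
x_1^f(t)\leq f(t)
\end{equation}
is suppressed. Its clocks are independent of the initial condition. This contains the setting of \cite{Ger24}, where $f$ is moreover finite and c\`adl\`ag with $f(0)=0$.

By $(x(t),t\geq0)$ we mean a TASEP without wall, started from the step initial condition $x_k(0)=1-k$ and independent of $\{x_k^f,k\in\mathbb{N}\}$. Particle trajectories are right-continuous. We set $[n-1]=\{0,\dots,n-1\}$ and $\lfloor+\infty\rfloor=+\infty$.

\begin{thm}\label{th:identity}
Let $n\in\mathbb{N}$ and $T\geq0$. For every $s\in\mathbb{Z}$,
\begin{equation}\label{eq:identity}
\begin{aligned}
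\mathbb{P}(x_n^f(T)>s)=\mathbb{P}\bigl(&x_n(t)>s-\lfloor f(T-t)\rfloor\ \ \forall t\in[0,T],\\
&x_{n-j}(T)>s-x_{1+j}^f\ \ \forall j\in[n-1]\bigr).
\end{aligned}
\end{equation}
In fact, there is a coupling of $x^f$ and $x$, depending on $n$ and $T$, under which almost surely
\begin{equation}\label{eq:pathwise}
x_n^f(T)=\min\Bigl\{\min_{t\in[0,T]}\bigl(x_n(t)+\lfloor f(T-t)\rfloor\bigr),\ \min_{j\in[n-1]}\bigl(x_{n-j}(T)+x_{1+j}^f\bigr)\Bigr\}.
\end{equation}
\end{thm}

\begin{remark}\label{re:rounding}
Formula \eqref{eq:identity} is Theorem~2.1 of \cite{Ger24}, with the rounding of the wall made explicit. The statement there is displayed without the integer part, while its proof arrives at the condition $x_n(t)\geq s+1-f(T-t)$, which is equivalent to ours. The two forms agree for integer-valued walls.

For other walls, the rule \eqref{eq:wall} requires the integer part. For example, let $n=1$, $x_1^f=0$, $s=0$ and $f(t)=\min\{t,\frac12\}$. The particle never moves, but without rounding the right-hand side of \eqref{eq:identity} would be $\mathbb{P}(x_1(T)>0)=1-e^{-T}$. The formula without rounding is exact if one instead lets the first particle jump whenever it is strictly to the left of $f(t)$. This is Theorem~\ref{th:identity} for the wall $\lceil f\rceil$, so both conventions are covered.
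\end{remark}

\subsection{Joint distributions and particle-dependent rates}

The step initial condition of $x$ enters only at the end of the proof. Other initial conditions give the joint law of several particles of $x^f$.

\begin{cor}\label{cor:joint}
Let $s_1>\dots>s_n$ be integers, and suppose that the clock of particle $k$ in $x^f$ has rate $\lambda_k>0$. Let $\hat{x}$ be a TASEP with $n$ particles and no wall, independent of $\{x_k^f,k\in\mathbb{N}\}$, in which particle $n+1-k$ starts at $-s_k$ and has rate $\lambda_k$. Then
\begin{equation}
\begin{aligned}
\mathbb{P}(x_k^f(T)>s_k\ \ \forall k\leq n)=\mathbb{P}\bigl(&\hat{x}_n(t)>-\lfloor f(T-t)\rfloor\ \ \forall t\in[0,T],\\
&\hat{x}_{n-j}(T)>-x_{1+j}^f\ \ \forall j\in[n-1]\bigr).
\end{aligned}
\end{equation}
\end{cor}

\section{Proof of the finite-time identity}\label{sect:proof}

Replacing $f$ by $\lfloor f\rfloor$ does not change the process, so we assume that $f$ takes values in $\mathbb{Z}\cup\{+\infty\}$. No particle is influenced by those behind it, so we keep only the first $n$ particles.

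\paragraph{Notation.}
A \emph{configuration} is a vector $y\in\mathbb{Z}^n$ with $y_1>\dots>y_n$. Suppose that the wall stands at $w\in\mathbb{Z}\cup\{+\infty\}$, with $w\geq y_1$. A jump attempt of particle $k$ turns $y$ into the configuration $J_k^wy$ in which $y_k$ is replaced by
\begin{equation}\label{eq:jump}
\min\{y_k+1,b\},\qquad\text{where}\quad
b=\begin{cases}w&\text{if }k=1,\\ y_{k-1}-1&\text{if }k\geq2.\end{cases}
\end{equation}
We write $k^*=n+1-k$ and define the symmetric pairing
\begin{equation}
\langle y,z\rangle=\min_{1\leq k\leq n}(y_k+z_{k^*}),\qquad y,z\in\mathbb{Z}^n.
\end{equation}

\begin{lem}\label{lem:one_jump}
For all configurations $y,z$, all $k\in\{1,\dots,n\}$ and all wall positions $w\geq y_1$,
\begin{equation}\label{eq:one_jump}
\langle J_k^wy,z\rangle=\min\bigl\{\langle y,J_{k^*}^\infty z\rangle,\ w+z_n\bigr\}.
\end{equation}
\end{lem}

\begin{proof}
Let $e_k$ be the $k$-th unit vector. We first show that the pairing does not see the exclusion rule:
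\begin{equation}\label{eq:free}
\langle J_k^wy,z\rangle=\min\bigl\{\langle y+e_k,z\rangle,\ w+z_n\bigr\}.
\end{equation}
By \eqref{eq:jump}, the left-hand side equals $\min\{\langle y+e_k,z\rangle,\,b+z_{k^*}\}$. For $k=1$, this is \eqref{eq:free}. For $k\geq2$, we have
\begin{equation*}
b+z_{k^*}=y_{k-1}+(z_{k^*}-1)\geq y_{k-1}+z_{k^*+1}
\qquad\text{and}\qquad
w+z_n\geq y_1+z_n.
\end{equation*}
The two lower bounds are the terms with indices $k-1$ and $1$ in the minimum $\langle y+e_k,z\rangle$. Hence both sides of \eqref{eq:free} equal $\langle y+e_k,z\rangle$.

Applying \eqref{eq:free} to $(z,y,k^*,\infty)$ in place of $(y,z,k,w)$ gives
\begin{equation*}
\langle y,J_{k^*}^\infty z\rangle=\langle y,z+e_{k^*}\rangle=\langle y+e_k,z\rangle.
\end{equation*}
Inserting this into \eqref{eq:free} proves \eqref{eq:one_jump}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:identity}]
Let $0<t_1<\dots<t_m<T$ be the times at which one of the $n$ clocks of $x^f$ rings, and let $k_1,\dots,k_m$ be the corresponding labels. Almost surely, the rings in $[0,T]$ can be listed in this way and avoid the countably many discontinuities of $f$. Set $t_0=0$ and $t_{m+1}=T$. The successive states of $x^f$ are
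\begin{equation*}
y^0=x^f(0),\qquad y^i=J_{k_i}^{f(t_i)}y^{i-1},\qquad y^m=x^f(T).
\end{equation*}
Here $y_1^{i-1}\leq f(t_{i-1})\leq f(t_i)$, as required in \eqref{eq:jump}.

The map $(t,k)\mapsto(T-t,k^*)$ preserves the law of the Poisson clocks on $[0,T]$. We may therefore construct $x$ by letting particle $k_i^*$ attempt a jump at time $T-t_i$, for each $i$. This process depends only on the clocks, so it is independent of $x^f(0)$. Its successive states are
\begin{equation*}
z^m=x(0),\qquad z^{i-1}=J_{k_i^*}^\infty z^i,\qquad z^0=x(T).
\end{equation*}

Lemma~\ref{lem:one_jump}, applied to $y^{i-1}$ and $z^i$, gives
\begin{equation*}
\langle y^i,z^i\rangle=\min\bigl\{\langle y^{i-1},z^{i-1}\rangle,\ f(t_i)+z_n^i\bigr\},\qquad i=1,\dots,m.
\end{equation*}
By iteration,
\begin{equation}\label{eq:iterated}
\langle y^m,z^m\rangle=\min\Bigl\{\langle y^0,z^0\rangle,\ \min_{0\leq i\leq m}\bigl(f(t_i)+z_n^i\bigr)\Bigr\},
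\end{equation}
where the term $i=0$ may be included because $f(0)+z_n^0\geq y_1^0+z_n^0\geq\langle y^0,z^0\rangle$.

The function $t\mapsto x_n(T-t)$ equals $z_n^0$ on $[0,t_1]$ and $z_n^i$ on $(t_i,t_{i+1}]$ for $i\geq1$. On the $i$-th of these intervals, the smallest value of $f$ is $f(t_i)$, since $f$ is non-decreasing, has values in $\mathbb{Z}\cup\{+\infty\}$ and is continuous at $t_1,\dots,t_m$. Thus \eqref{eq:iterated} reads
\begin{equation}\label{eq:duality}
\langle x^f(T),x(0)\rangle=\min\Bigl\{\langle x^f(0),x(T)\rangle,\ \min_{t\in[0,T]}\bigl(f(t)+x_n(T-t)\bigr)\Bigr\}.
\end{equation}

By definition, $\langle x^f(0),x(T)\rangle=\min_{j\in[n-1]}(x_{1+j}^f+x_{n-j}(T))$. For the step initial condition, the left-hand side of \eqref{eq:duality} is $\min_{k\leq n}(x_k^f(T)-(n-k))=x_n^f(T)$, because the particles occupy distinct sites. This proves \eqref{eq:pathwise}. Taking the probability that each side exceeds $s$ gives \eqref{eq:identity}.
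\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:joint}]
The map $(t,k)\mapsto(T-t,k^*)$ gives particle $k^*$ a clock of rate $\lambda_k$, so we can construct $\hat{x}$ from the reversed clocks. The derivation of \eqref{eq:duality} used neither the values of the rates nor the form of $x(0)$, and therefore applies to $\hat{x}$. The left-hand side of \eqref{eq:duality} is now $\min_{k\leq n}(x_k^f(T)-s_k)$. Taking the probability that each side is positive gives the claim.
\end{proof}

\end{document}
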